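# The isomorphism problem for Schubert varieties in partial flag varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify up to isomorphism the Schubert varieties in all partial flag varieties of all complex Kac–Moody groups, solving a problem of Richmond and Slofstra. The Bruhat interval, weighted by the Chevalley coefficients, is a complete invariant. Equivalently, two Schubert varieties are isomorphic exactly when their Cartan data have a common unfolding. For symmetric Cartan matrices this reduces to Cartan equivalence. A conjecture of Y. Chen follows in simply-laced types, and we show that it fails in type $C_7$.

## 1. Introduction

Let $A=(A_{st})_{s,t\in S}$ be a generalized Cartan matrix, not necessarily symmetrizable. Write $\alpha_s$ and $h_s$ for the simple roots and coroots, so that $A_{st}=\alpha_t(h_s)$, and $W$ for the Weyl group. We identify nodes with simple reflections.

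A *datum* is a triple $D=(A,\lambda,w)$. Here $\lambda$ is a dominant integral weight, $J=\{s:\lambda(h_s)=0\}$, and $w\in W^J$ is a minimal coset representative. A datum defines a complex Schubert variety $X_D=\overline{\mathcal Bw\mathcal P_J/\mathcal P_J}$ with an ample line bundle $L_D$.

### Previous results

Develin, Martin and Reiner [DMR] asked when two Schubert varieties are isomorphic, and treated a class of smooth ones in type $A$. The best results known to us are the following.

- Richmond and Slofstra [RS] solved the case $J=J'=\emptyset$ in all Kac–Moody types. They left partial flag varieties as an open problem.
- Richmond, Ţarigradschi and Xu [RTX] solved the cominuscule case, extending the Grassmannian case [TX].
- Chen [C] solved the finite type case in which at most one letter of $w$ lies in $J$, and likewise for $w'$. He also constructed isomorphisms by folding.

Following [RS, C], call $(A,J,w)$ and $(A',J',w')$ *Cartan equivalent* if there is a bijection $\tau$ between the supports of $w$ and $w'$ that matches the letters in $J$ with those in $J'$, takes a reduced word of $w$ to one of $w'$, and satisfies $A_{st}=A'_{\tau(s)\tau(t)}$ whenever $st\le w$. In finite type, Chen proved that this implies isomorphism. He conjectured the converse when the supports have equal size [C, Conjecture 1.5].

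The related combinatorial question of when two entire posets $W^J$ are isomorphic is studied in [Co, N].

### New results

Give $W\lambda\cong W^J$ the Bruhat order, with minimum $\lambda$. For a cover $x\lessdot y$ there is a unique positive real root $\beta$ with $y=s_\beta x$. The *weight* of the cover is $d(x,y)=x(\beta^\vee)>0$. The *weighted interval* $P_D$ is the poset $[\lambda,w\lambda]$ with these weights. It carries no labels by roots or reflections.

**Definition.** Let $\tilde D=(B,\mu,\tilde w)$ be a datum whose node set $C$ is the support of $\tilde w$. It *unfolds* $D$ if there are a map $\pi:C\to S$ and reduced words $\tilde w=c_n\cdots c_1$ and $w=s_n\cdots s_1$, with $s_j=\pi(c_j)$, such that the following hold for every $j$. Put $\Phi_j=\pi^{-1}(s_j)$.

- **(U1)** $B_{cc'}=0$ for distinct $c,c'\in\Phi_j$.
- **(U2)** $\lambda(h_{s_j})=\sum_{c\in\Phi_j}\mu(h_c)$, and $A_{s_js_i}=\sum_{c\in\Phi_j}B_{cc_i}$ for all $i<j$.
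- **(U3)** $(c_{j-1}\cdots c_1\mu)(h_c)=0$ for $c\in\Phi_j\setminus\{c_j\}$.

**Theorem A.** *For any two data $D,D'$ the following are equivalent.*

1. *$(X_D,L_D)\cong(X_{D'},L_{D'})$ as polarized varieties.*
2. *$P_D\cong P_{D'}$ as weighted posets.*
3. *Some datum unfolds both $D$ and $D'$.*

Call $D$ *normalized* if $\lambda(h_s)=1$ for all $s\notin J$. Every Schubert variety comes from a normalized datum.

**Theorem B.** *For normalized data, conditions 1–3 are also equivalent to each of the following.*

4. *$X_D\cong X_{D'}$ as varieties.*
5. *There is a graded ring isomorphism $H^*(X_D,\mathbb Z)\cong H^*(X_{D'},\mathbb Z)$ matching the Schubert bases.*

**Corollary C.** *Suppose that neither Cartan matrix has a pair of opposite entries $-1$ and $-k$ with $k\ge2$. For example, both may be symmetric. Then two Schubert varieties of these types are isomorphic if and only if they are Cartan equivalent.*

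This covers all type $A$ partial flag varieties, and all affine Grassmannians of simply connected, simply-laced groups. It proves Chen's conjecture in simply-laced types, without the hypothesis on supports. Example 6.2 disproves the conjecture in general.

### Method

To pass from Theorem A to Theorem B, we adapt an observation that Fresse and Penkov [FP] use for ind-varieties of generalized flags. An isomorphism must respect the preferred generators of the Picard group. They use this to compare two exhaustions step by step, obtaining a commutative ladder, with exceptions of Onishchik type such as $C_n/P_1\cong A_{2n-1}/P_1$.

Here unfoldings account for all the exceptions. Sections 2–5 construct a common unfolding from the weighted interval, and Section 6 builds a ladder of isomorphisms along chains of Schubert subvarieties.

## 2. The weighted interval determines the weak order

Fix a datum. Put $n_s(x)=x(h_s)$, $a_{st}=-A_{st}$ and $P_y=[\lambda,y]$. Distinct nodes $s,t$ are *adjacent* if $a_{st}>0$. For $s\ne t$,
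$$n_s(tx)=n_s(x)+a_{st}\,n_t(x).$$

Call $s$ an *ascent* of $x$ if $n_s(x)>0$, and a *descent* if $n_s(x)<0$. For an ascent $s$, the cover $(x,sx)$ is an *edge* with *label* $s$. Its weight is $n_s(x)$. Distinct edges with the same label are disjoint.

An *edge chain to $y$* is an increasing path of edges from $\lambda$ to $y$. These chains correspond to the reduced words of the element of $W^J$ representing $y$. Their common set of labels is $\operatorname{supp}y$.

The poset $W\lambda$ is graded by length. We use the subword property and the following standard forms of the lifting property [BB, Ch. 2].

- **(B1)** If $n_s(y)\le0$, then $P_y$ is $s$-stable. If $n_s(u)>0$, then $P_{su}=P_u\cup sP_u$.
- **(B2)** If $n_s(u)>0$, the lower covers of $su$ are $u$ and the elements $sz$ with $z\lessdot u$ and $n_s(z)>0$. Moreover $d(sz,su)=d(z,u)$.
- **(B3)** If $n_s(y)=0$, then $n_s(z)\le0$ for all $z\lessdot y$.

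Edges $(x,y)$ and $(x',y')$ are *parallel* if $x\lessdot x'$, $y\lessdot y'$ and $x'\ne y$. *Equivalence* of edges is the equivalence relation generated by parallelism.

**Lemma 2.1.** *Parallel edges have the same label.*

*Proof.* Suppose $y=rx$ and $y'=r'x'$ with $r\ne r'$. By (B2), $y$ has descents $r$ and $r'$, and $x'$ covers both $ry$ and $r'y$. Passing to minimal representatives, we get $s_\beta r=s_{\beta'}r'$ for some real roots $\beta,\beta'$.

As in [D], compare the images of the equal operators $s_{\beta'}s_\beta-1$ and $r'r-1$. This shows that $\beta$ lies in the span of $\alpha_r$ and $\alpha_{r'}$, so $s_\beta\in W_{\{r,r'\}}$. Hence $x'\in W_{\{r,r'\}}y\subset P_y$. Since $x'$ and $y$ have the same length, $x'=y$, a contradiction. ∎

Suppose $y$ has two descents $s,t$. The orbit $W_{\{s,t\}}y$ is free and is contained in $P_y$. So it is a $2m$-gon, where $m$ is the order of $st$. We call it a *polygon*. Its $s$-edges at consecutive levels are parallel, and so are its $t$-edges.

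**Lemma 2.2.** *Let $(u,v)$ be an edge with label $s$. Call the elements of $P_v\setminus P_u$ new, and let $y$ be new.*

1. *The pair $(sy,y)$ is an edge equivalent to $(u,v)$, and $sy\in P_u$.*
2. *Any other edge with upper end $y$ is equivalent to an edge in $P_u$. Both lie in a polygon all of whose vertices lie on edges equivalent to $(u,v)$.*

*Proof.* By (B1), every new element has descent $s$ and is sent into $P_u$ by $s$. A saturated chain from $y$ to $v$ consists of new elements, and their successive $s$-edges are parallel by (B2). This proves part 1. For part 2, take the polygon of the two descents, and its edge with upper end $sy$. ∎

The next proof uses the dihedral orbit technique from the theory of special matchings [BCM].

**Proposition 2.3.** *An isomorphism of weighted intervals $P_D\cong P_{D'}$ takes edges to edges.*

*Proof.* Identify the posets and induct on the length of the upper end. Let $(s'y,y)$ be an edge for $D'$, and let $t$ be a descent of $y$ for $D$. We may assume $ty\ne s'y$. Both $s'$ and $t$ act on $P_y$.

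Put $p_0=q_0=y$. Define $p_1,p_2,\dots$ by applying $s',t,s',\dots$ in turn, and $q_1,q_2,\dots$ by applying $t,s',t,\dots$.

Suppose $p_k\neq q_k$ and both are covered by both $p_{k-1}$ and $q_{k-1}$. By (B2), $p_{k+1}$ and $q_{k+1}$ are then both covered by both $p_k$ and $q_k$, and $d(q_{k+1},p_k)=d(q_k,p_{k-1})$. Hence there is a first $m\ge2$ with $p_m=q_m=:b$, and
$$d(b,p_{m-1})=d(q_1,y).\tag{2.1}$$

At each level $k$, one of the pairs $(p_k,p_{k-1})$ and $(q_k,q_{k-1})$ is an $s'$-edge. For $k\ge2$ these are edges for $D$, by induction. Consecutive ones are parallel, so they have a common label $r$. Looking at $q_1$ shows that $r\ne t$.

Thus $q_m,\dots,q_0$ and $p_m,\dots,p_1$ are the two alternating $\{r,t\}$-chains starting at $b$. Let $i$ and $j$ be their respective first labels. Write $y=gb$, where $g$ is the alternating word of length $m$ given by the first chain.

We have $d(q_1,y)=b(\gamma)$, where $\gamma$ is the last of the $m$ positive coroots that $g$ makes negative. The first of these is $h_i$. So $\gamma=k_ih_i+k_jh_j$ with $k_i\ge0$ and $k_j\ge1$. Equation (2.1) says $b(\gamma)=b(h_j)$, which forces $\gamma=h_j$. Therefore $g$ is the longest element of $W_{\{r,t\}}$, and $p_1=ry$. ∎

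## 3. Chains and forks

This section concerns a single datum.

**Lemma 3.1.** *Suppose $P_z$ is a chain $z_0\lessdot\dots\lessdot z_k$ with weights $d_1\mid d_2\mid\dots\mid d_k$, and that its labels $\tau_1,\dots,\tau_k$ are not all distinct. Let $m$ be maximal with $\tau_1,\dots,\tau_m$ distinct. Then:*

1. *$k<2m$, and $\tau_{m+i}=\tau_{m-i}$ for $1\le i\le k-m$;*
2. *$a_{\tau_m\tau_{m-1}}=1$ and $a_{\tau_{m-1}\tau_m}\ge2$;*
3. *if $k\ge m+2$, then $\tau_{k-1}$ fixes $z_k$.*

*Proof.* Let $i<j$ with $\tau_i\ne\tau_j$. Since $P_{z_j}$ is $\tau_j$-stable, computing $n_{\tau_j}(z_i)-n_{\tau_j}(z_{i-1})$ gives
$$a_{\tau_j\tau_i}\,d_i=\sum_{l=i\pm1,\ \tau_l=\tau_j}d_l.\tag{$*_{i,j}$}$$
In particular, consecutive labels are adjacent.

We have $\tau_{m+1}=\tau_i$ for some $i<m$, and $(*_{i,m})$ forces $i=m-1$. Then $a_{\tau_{m-1}\tau_m}d_m=d_{m-1}+d_{m+1}$. Divisibility gives $d_{m-1}=d_m$, and part 2 follows.

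Suppose that $\tau_{m+l}=\tau_{m-l}$ and $d_{m-l}=d_m$ for $1\le l\le i$, and that $m+i<k$. Put $\tau=\tau_{m+i+1}$ and $a=a_{\tau\tau_{m-i}}\ge1$. By $(*_{m-i,m+i+1})$, for exactly one choice of sign we have $\tau=\tau_{m-i\pm1}$ and $ad_m=d_{m-i\pm1}\le d_m$. So $a=1$.

Now $(*_{m+i,m+i+1})$ gives $d_{m+i+1}=d_{m+i}$ and $\tau\ne\tau_{m+i-1}=\tau_{m-i+1}$. Hence $\tau=\tau_{m-i-1}$ and $d_{m-i-1}=d_m$. This proves part 1 by induction.

Finally, $(*_{m-i-1,m-i})$ gives $a_{\tau_{m-i}\tau}=1$. So $n_{\tau_{m+i}}(z_{m+i+1})=-d_{m+i}+d_{m+i+1}=0$, which proves part 3. ∎

The rest of the section proves the following statement.

**Proposition 3.2.** *Let $(x,u)$ be an edge with label $t\in\operatorname{supp}x$ and weight $d$. Let $E$ be a set of at least two nodes such that $n_c(u)>0$ and $n_c(z)\le0$ for all $c\in E$ and all $z\lessdot u$. Then there is exactly one $c\in E$ for which $d$ does not divide $n_c(u)$.*

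We use the standard fact that, for a real root $\theta$, the integers $\theta(h_i)$ and $\alpha_i(\theta^\vee)$ have the same sign. We also need a form of the usual obstruction to lying in the Tits cone.

**Lemma 3.3.** *Let $\gamma_1,\dots,\gamma_r$ be positive real roots. Let $\delta=\sum k_i\gamma_i^\vee$ with all $k_i>0$ and all $\gamma_i(\delta)\le0$. If $x\in W\lambda$ and some $x(\gamma_i^\vee)\neq0$, then $x(\delta)>0$.*

*Proof.* Induct on the height of $\lambda-x$. If all $x(\gamma_i^\vee)\ge0$, the claim is clear. Otherwise $x'=s_{\gamma_i}x=x+e\gamma_i$ with $e>0$ for some $i$. Then $x(\delta)\ge x'(\delta)>0$. ∎

We say that $\delta$ *excludes* $x$ if the hypotheses of Lemma 3.3 hold but $x(\delta)\le0$. This is a contradiction.

**Lemma 3.4.** *Let $(x,y)$ be an edge with label $q$. Suppose $n_j(y)>0$, $n_j(z)\le0$ for all $z\lessdot y$, and $e:=-n_j(x)>0$. Then $n_q(x)\le a_{qj}e$ and $a_{jq}a_{qj}\ge2$.*

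*Proof.* If $n_q(jx)>0$, then $qjx\lessdot y$ by (B2), and $n_j(qjx)\ge e>0$. This is impossible, so $n_q(x)\le a_{qj}e$. Also $n_j(y)>0$ gives $e<a_{jq}n_q(x)\le a_{jq}a_{qj}e$. ∎

**Lemma 3.5.** *Let $(x,y)$ be an edge with label $q$. Let $Z$ be a set of nodes fixing $x$, with $n_i(z)\le0$ for all $i\in Z$ and $z\lessdot y$. Assume the set $Z_q$ of neighbours of $q$ in $Z$ is nonempty. Suppose $\eta=\sum_{i\in Z\cup\{q\}}k_ih_i$ has positive coefficients and satisfies*
$$\alpha_q(\eta)=0,\qquad \alpha_i(\eta)\le0\quad(i\in Z\setminus Z_q),\qquad \alpha_i(\eta)\le\tfrac12\sum_{j\in Z_q}k_j\quad(i\in Z_q).$$
*Then $n_q(z')\le0$ for all $z'\lessdot x$.*

*Proof.* Suppose $z'=s_\beta x\lessdot x$ has ascent $q$, where $\beta>0$. Then $z=qz'=s_{q\beta}y\lessdot y$.

For $i\in Z$ we have $n_i(z')\le n_i(z)\le 0=n_i(x)\le n_i(y)$. The outer inequalities are strict for $i\in Z_q$. So both $\beta$ and $q\beta$ are nonpositive on $h_i$ for $i\in Z$, and negative for $i\in Z_q$.

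Choose $\theta\in\{\beta,q\beta\}$ with $\theta(h_q)\le0$. Put $p=z'$ for the first choice and $p=y$ for the second. In both cases $\{qp,s_\theta p\}=\{x,z\}$.

Let $\xi=\eta-k_qh_q$ and $\kappa=-\theta(\xi)/2$. Then $\kappa\ge\frac12\sum_{j\in Z_q}k_j$. Set
$$\delta=\eta+\kappa\theta^\vee=\tfrac12(q\xi+s_\theta\xi).$$
We have $\alpha_i(\delta)\le0$ for $i\in Z\cup\{q\}$, and $\theta(\delta)=k_q\theta(h_q)\le0$. Also $p(\delta)=\frac12(x(\xi)+z(\xi))\le0$ and $p(h_q)\neq0$. So $\delta$ excludes $p$. ∎

**Lemma 3.6.** *Let $Z$ be a connected set of nodes, $j\in Z$ and $y\in W\lambda$. Assume:*

- *$n_j(y)>0$, and $Z\setminus\{j\}$ fixes $y$;*
- *$n_i(z)\le0$ for all $i\in Z$ and $z\lessdot y$;*
- *some $\xi=\sum_{i\in Z}k_ih_i$ with positive coefficients has $\alpha_j(\xi)\le k_j$ and $\alpha_i(\xi)\le0$ for $i\in Z\setminus\{j\}$.*

*Then $Z\cap\operatorname{supp}y=\emptyset$.*

*Proof.* Induct on length, the case $y=\lambda$ being trivial. Let $(x,y)$ be an edge with label $q$. Then $q\notin Z$, and $q$ is adjacent to $j$.

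Suppose $q$ is adjacent to another $i\in Z$. Then $n_i(x)\le-n_q(x)$. Join $i$ to $j$ by a path in $Z$ and close it to a cycle through $q$. The sum of the simple coroots on this cycle excludes $x$. So $j$ is the only neighbour of $q$ in $Z$, and $Z\setminus\{j\}$ fixes $x$.

If $n_j(x)<0$, Lemma 3.4 shows that $\xi+(k_j/a_{qj})h_q$ excludes $x$. So all of $Z$ fixes $x$.

Lemma 3.5 with $\eta=\xi+\frac12a_{jq}k_jh_q$ gives $n_q(z')\le0$ for all $z'\lessdot x$. Together with (B3), this shows that the hypotheses hold for $Z\cup\{q\}$, $q$ and $x$, with the vector $\xi+a_{jq}k_jh_q$. By induction $Z$ misses $\operatorname{supp}x$. Hence it misses $\operatorname{supp}y$. ∎

*Proof of Proposition 3.2.* For $c\in E$ put $e_c=-n_c(x)\ge0$. Then $n_c(u)=a_{ct}d-e_c>0$, so $c$ is adjacent to $t$.

If $e_c,e_{c'}>0$ for distinct $c,c'\in E$, then $2h_t+a_{tc}h_c+a_{tc'}h_{c'}$ excludes $x$, by Lemma 3.4. So at most one $e_c$ is nonzero.

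It remains to rule out that $d$ divides every $e_c$. Suppose it does, and choose distinct $c,c'\in E$ with $e_{c'}=0$.

*Case $e_c=0$.* Apply Lemma 3.5 to the edge $(x,u)$, with $Z=\{c,c'\}$ and $\eta=h_c+h_{c'}+\frac12(a_{ct}+a_{c't})h_t$. It gives $n_t(z)\le0$ for all $z\lessdot x$. Now Lemma 3.6 applies to $x$, with $Z=\{c,c',t\}$, $j=t$ and $\xi=h_c+h_{c'}+2h_t$. This contradicts $t\in\operatorname{supp}x$.

*Case $e_c\ge2d$.* Then $a_{ct}\ge3$, and $h_c+2h_t+h_{c'}$ excludes $x$.

*Case $e_c=d$.* Then $a_{ct}\ge2$. If $a_{tc}\ge2$, then $h_c+h_t$ excludes $x$. If $c$ and $c'$ are adjacent, then $h_c+h_t+h_{c'}$ excludes $x$. So $a_{tc}=1$ and $a_{c'c}=0$. Thus $x_0=cx$ is fixed by $t$ and $c'$.

We claim that $n_t(z)\le0$ for all $z\lessdot x$. Suppose $f=n_t(z)>0$. Then $z\neq x_0$, so $z_0=cz\lessdot x_0$ and $e=n_c(z_0)>0$. Since $tz\lessdot u$,
$$0\ge n_c(tz)=-e+a_{ct}f,\qquad 0\ge n_{c'}(tz)=n_{c'}(z_0)+a_{c't}f.$$
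Hence $n_t(z_0)=f-e<0$ and $n_{c'}(z_0)<0$. Write $z_0=s_\beta x_0$ with $\beta>0$. Then $\beta(h_t)$ and $\beta(h_{c'})$ are negative, and $h_t+h_{c'}+\beta^\vee$ excludes $x_0$. This proves the claim.

By the claim and (B3), Lemma 3.5 applies to the edge $(x_0,x)$, with $Z=\{c',t\}$ and $\eta=h_{c'}+2h_t+h_c$. So $n_c\le0$ on the lower covers of $x_0$. Apply Lemma 3.6 to $x_0$, with $Z=\{t,c\}$, $j=c$ and $\xi=h_t+h_c$. It gives $t\notin\operatorname{supp}x_0$. Thus $t\notin\operatorname{supp}x$, a contradiction. ∎

## 4. Colours and realizations

In Sections 4 and 5 we fix an isomorphism of weighted intervals and write $P=P_D=P_{D'}$. We regard $S$ and $S'$ as disjoint, and use the notation $n_s$ for nodes of either.

By Proposition 2.3, each edge has a label $s\in S$ and a label $s'\in S'$. Its *colour* is the pair $c=(s,s')$, and we say that $c$ lies *over* $s$ and over $s'$. Equivalent edges have the same colour. Distinct colours over a common node are *siblings*. Edges of sibling colours are disjoint.

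Let $C(y)$ be the set of colours of edges in $P_y$. By Lemma 2.2, every edge chain to $y$ uses all of them. The colours will be the nodes of the common unfolding.

Define $m_c:P\to\mathbb Z$ to be $d$ at the lower end and $-d$ at the upper end of each $c$-edge of weight $d$, and $0$ elsewhere. Then
$$n_s(x)=\sum_{c\text{ over }s}m_c(x)\qquad\text{whenever }x,\,sx\in P.\tag{4.1}$$

A function $f$ is *affine on $P_y$* if for each $q\in C(y)$ there is an **integer** $\sigma$, its *slope on $q$*, such that
$$f(x')-f(x)=\sigma\, d(x,x')$$
for every $q$-edge $(x,x')$ in $P_y$. An affine function is determined by its slopes and its value at $\lambda$. Each $n_s$ is affine.

A colour $c$ is *closed at $y$* if $y$ is not the lower end of a $c$-edge, and $c$ lies over a node $s$ with $sy\in P$.

**Lemma 4.1.** *Let $c$ be closed at $y$.*

1. *Every $c$-edge meeting $P_y$ lies in $P_y$.*

*Let $(x,x')$ be an edge in $P_y$ of colour $q\ne c$, and put $\Delta=m_c(x')-m_c(x)$.*

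2. *If $m_c(x)>0$ or $m_c(x')<0$, then both values are nonzero and have the same sign.*
3. *We have $\Delta\ge0$. Moreover, $\Delta>0$ if and only if $(x,x')$ meets a $c$-edge and the labels of $c$ and $q$ are adjacent in $A$. The same holds with $A'$ in place of $A$.*

*Proof.* Choose $s$ as in the definition of closedness. The interval below $\max(y,sy)$ is $s$-stable. Part 1 follows from Lemma 2.2(1).

In part 2, the edge $(x,x')$ does not have label $s$, so $n_s(x')\ge n_s(x)$. Thus both values of $n_s$ have the same sign. The $s$-edges at $x$ and $x'$ lie in $P$ and are parallel by (B2), so both have colour $c$.

For part 3, we may assume that $(x,x')$ meets a $c$-edge, since otherwise $\Delta=0$. Let $s\ne t$ now be the labels of $c$ and $q$ in either datum. In the situation of part 2, $\Delta=a_{st}d(x,x')$. Otherwise $m_c(x)\le0\le m_c(x')$, and $\Delta>0$.

In this last case we must show $a_{st}\ne0$. If $a_{st}=0$, then $n_s(x)=n_s(x')$. Either $m_c(x)<0$ or $m_c(x')>0$. In both cases the $s$-edges at $x$ and $x'$ lie in $P$ and are parallel. This gives $\Delta=0$, a contradiction. ∎

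A *realization* of $P_y$ is a datum $(B,\mu,\tilde w)$ with node set $C(y)$, together with an isomorphism of its weighted interval onto $P_y$ that takes labels to colours.

We write $n_c$ for the coordinate functions of a realization. They are affine, with slopes $-B_{cq}$. We have $n_c(x)=m_c(x)$ whenever $x$ lies on a $c$-edge contained in $P_y$, and in particular whenever $n_c(x)<0$. A realization of $P_y$ restricts to one of $P_z$ for each $z\le y$.

**Lemma 4.2.** *Let $y_0,\dots,y_n=y$ be an edge chain with colours $c_1,\dots,c_n$. Let $B$ be a generalized Cartan matrix on $C(y)$, and $\mu$ a dominant integral weight. Then $(B,\mu,c_n\cdots c_1)$ realizes $P_y$ if and only if, for every $j$:*

- *$m_{c_j}(\lambda)=\mu(h_{c_j})$, and*
- *$m_{c_j}$ is affine on $P_{y_j}$, with slope $-B_{c_jq}$ on each $q\in C(y_j)$.*

*Proof.* In a realization $P_{y_j}$ is $c_j$-stable. So $n_{c_j}=m_{c_j}$ on it, by Lemma 4.1(1). This proves necessity.

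Conversely, suppose the identification has been constructed on $P_{y_{j-1}}$, and put $c=c_j$. The hypotheses give $n_c=m_c$ there.

By (B1) and Lemma 2.2, the new elements on both sides are indexed by the same set. It consists of the $x\in P_{y_{j-1}}$ with $m_c(x)>0$ that lie on no $c$-edge inside $P_{y_{j-1}}$.

By (B2) and Lemma 2.1, on both sides the new element $cx$ has the following lower covers: $x$, with weight $m_c(x)$; and $cz$, with weight $d(z,x)$, for each $z\lessdot x$ with $m_c(z)>0$. So the isomorphism of weighted posets extends to $P_{y_j}$. It takes labels to colours by Proposition 2.3 and Lemma 2.2. ∎

**Lemma 4.3.** *Suppose $c$ and $q$ are adjacent in a realization of $P_u$. If $c$ is closed at some $y\ge u$ and $m_c$ is affine on $P_y$, then its slope on $q$ is positive.*

*Proof.* In an edge chain to $u$, let $y_j$ be the upper end of the last edge coloured $c$ or $q$. If that colour is $c$, apply Lemma 4.2.

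If it is $q$, then $m_q$ has positive slope on $c$ in $P_{y_j}$. By Lemma 4.1, the labels are adjacent in $A$, and some $q$-edge of $P_{y_j}$ meets a $c$-edge. Now apply Lemma 4.1(3) to $c$. ∎

**Lemma 4.4.** *Take a realization of $P_y$ and an edge chain as in Lemma 4.2. Suppose $c\in C(y)$ differs from $c_j$ for all $j>k$. Suppose also that $c$ is closed at $y_k$ and $m_c$ is affine on $P_{y_k}$. Then one can change row $c$ of $B$, without changing which entries vanish, to obtain a realization with $n_c=m_c$ on $P_{y_k}$.*

*Proof.* For $q\in C(y_k)$, replace $B_{cq}$ by minus the slope of $m_c$ on $q$. The entries prescribed by Lemma 4.2 do not change. Negative entries stay negative by Lemma 4.3.

Suppose the old entry $B_{cq}$ is zero, and let $(x,x')$ be a $q$-edge in $P_{y_k}$. Then $n_c(x)=n_c(x')$. If the slope were positive, we would have $m_c(x)<0$ or $m_c(x')>0$. In either case, using Lemma 4.1(1), both ends would lie on $c$-edges in $P_{y_k}$. This gives $m_c(x)=m_c(x')$, a contradiction.

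So zero entries stay zero, and Lemma 4.2 applies to the new matrix. ∎

The next lemma describes the first appearance of a colour that already has a sibling. Take a realization of $P_y$, and an edge chain whose last edge $(x,y)$ has colour $q\notin C(x)$. Order the colours by first occurrence in this chain.

Call $r$ *marked* if $\mu(h_r)>0$. An unmarked colour has an earlier neighbour, and we call its earliest neighbour its *parent*. Following parents from $q$ gives a path $r_1,\dots,r_k=q$ in the diagram of $B$. This path has no chords, and only $r_1$ is marked.

Put $z_i=r_i\cdots r_1\mu$, which lies in $P_y$ by the subword property. By (B2), $P_{z_k}$ is the chain $z_0\lessdot\dots\lessdot z_k$. Each of its weights divides the next.

**Lemma 4.5.** *In this situation, let $p\in C(x)$ be a sibling of $q$ such that $m_p$ is affine on $P_x$. Then $p=r_l$ for some $l\le k-2$, and $r_{l+1}$ is the only neighbour of $p$ in $C(x)$ that is later than $p$.*

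*Proof.* The colour $p$ is closed at $x$. By Lemma 4.4 we may assume $n_p=m_p$ on $P_x$.

If $q$ were marked, every element of $P_x$ would lie on a $q$-edge. This is impossible because $P_x$ contains a $p$-edge. So $k\ge2$.

Let $Z\subset C(x)$ be closed under taking parents and contain $p$ and $r_{k-1}$. Apply the elements of $Z$ to $\mu$, once each and in order. Every step is an ascent. Let $d_r$ be the weight of step $r$.

The result $z$ lies in $P_x$ and has $n_q(z)>0$. So $z$ lies on a $q$-edge, and
$$0=n_p(z)=-d_p+\sum_{r\in Z\text{ later than }p}|B_{pr}|\,d_r .$$
On the other hand,
$$d_r=\mu(h_r)+\sum_{r'\in Z\text{ earlier than }r}|B_{rr'}|\,d_{r'}.$$
Thus $d_r\ge d_p$ for every later neighbour $r$ of $p$. It follows that $p$ has exactly one later neighbour $r$ in $Z$, and that $d_r=d_p$. So $r$ is unmarked and its parent is $p$.

First take $Z$ to consist of $p$, $r_{k-1}$ and their ancestors. Since $r$ is later than $p$, it lies in $\{r_2,\dots,r_{k-1}\}$. This gives the first assertion. Taking $Z=C(x)$ gives the second. ∎

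## 5. Construction of the common unfolding

**Proposition 5.1.** *For every $y\in P$:*

- **(I)** *$P_y$ has a realization;*
- **(II)** *$m_c$ is affine on $P_y$ for every colour $c$ closed at $y$.*

*Proof.* Both statements are trivial for $y=\lambda$. Assume them for all elements below $y$.

**Step 1: (II) holds for the colours over a descent $s$ of $y$.**

Let $u=sy$, and let $c_0$ be the colour of $(u,y)$. A colour $c\ne c_0$ over $s$ is closed at $u$, so $m_c$ is affine on $P_u$.

The function $m_c$ vanishes at both ends of every $c_0$-edge. By Lemma 2.2(2), on any other edge with a new upper end it has slope zero, and it also has slope zero on an edge of the same colour in $P_u$. So $m_c$ is affine on $P_y$. By (4.1), so is $m_{c_0}$.

**Step 2: (I) holds.**

Fix an edge chain $y_0,\dots,y_n=y$. Let its last edge $(u,y)$ have colour $c=(s,s')$. Take a realization $B$ of $P_u$. We define a new row $c$ using minus the slopes of $m_c$ on $P_y$, which exist by Step 1. Its off-diagonal entries are nonpositive by Lemma 4.1.

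If $c\notin C(u)$, put $\mu(h_c)=m_c(\lambda)$. For $q\ne c$, put $B_{qc}=-1$ if $B_{cq}\neq0$, and $B_{qc}=0$ otherwise. Lemma 4.2 gives a realization.

If $c\in C(u)$, Lemma 4.2 applies once we know that the new row has the same zeros as the old one. Negative entries stay negative by Lemma 4.3. So suppose that $q=(t,t')$ is not adjacent to $c$ in $B$, but that $m_c$ has positive slope on $q$. We derive a contradiction.

Let $(y_{i-1},y_i)$ be the first $q$-edge of the chain. By Lemma 4.2 it comes after all $c$-edges of the chain to $u$. In particular $c\in C(y_{i-1})$. By Lemma 4.1(3), $t$ is adjacent to $s$, and $t'$ is adjacent to $s'$.

Along a $c$-edge in $P_{y_{i-1}}$, the function $n_t$ increases, while $m_q=n_q$ is constant. By (4.1), $m_p$ increases along that edge for some sibling $p$ of $q$ over $t$. This $p$ is closed at $y_{i-1}$. So $p\in C(y_{i-1})$, and $m_p$ is affine on $P_{y_{i-1}}$. By Lemma 4.4, $p$ is adjacent to $c$ in $B$.

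In the same way we find a sibling $p'$ of $q$ over $t'$ that is adjacent to $c$. We have $p\ne p'$, since only $q$ lies over both $t$ and $t'$. By the symmetry between $D$ and $D'$, assume that $p$ is earlier than $p'$.

By Lemma 4.5, both $p$ and $p'$ lie on the path $r_1,\dots,r_k=q$. Write $p=r_l$. The earliest neighbour of $p'$ is its predecessor on the path, which is not earlier than $p$. So $c$ is later than $p$, and therefore $c=r_{l+1}$. Also $r_{k-1}\ne c$, because $r_{k-1}$ is adjacent to $q$.

Apply Lemma 3.1 to the chain $z_0,\dots,z_k$ with its labels in $A$. Since $\tau_l=\tau_k=t$, we have $l=m-h$ and $k=m+h$ for some $h$. Since $l+1\ne k-1$, we have $h\ge2$. Hence $\tau_{k-1}=\tau_{l+1}=s$, and $s$ fixes $z_k$.

So $m_c(z_k)=0$. Also $m_c(z_{k-1})=0$, because $r_{k-1}$ is a sibling of $c$. Thus $m_c$ has slope zero on $q$, a contradiction.

**Step 3: (II) holds for the remaining colours.**

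Let $s$ be a node with $sy\in P$ and $n_s(y)\ge0$. We define a set of colours $E_0$.

- If $n_s(y)=0$, let $E_0$ be the set of colours over $s$. By (4.1), $\sum_{c\in E_0}m_c=n_s$ on $P_y$.
- If $n_s(y)>0$, let $(y,sy)$ have colour $c_0$, lying over $s$ and $s'$. Let $E_0$ be the set of siblings of $c_0$. By (4.1), $n_s-n_{s'}=\sum_{c\in E_0}\pm m_c$ on $P_y$.

In both cases a sum $\sum_{c\in E_0}\varepsilon_cm_c$ with signs $\varepsilon_c=\pm1$ is affine on $P_y$. We must show that each term is affine.

Each $c\in E_0$ is closed at $y$, and $y$ lies on no $c$-edge. By Lemma 4.1(1), $c$ is also closed at every $z\lessdot y$. So $m_c$ is affine on each such $P_z$, by induction. Colours outside $C(y)$ have $m_c=0$ on $P_y$, and we discard them.

Let $(x,y)$ be an edge, and denote its colour by $t$. Then $t\notin E_0$. By Step 2 and Lemma 4.4, there is a realization of $P_y$ with $n_c=m_c$ on $P_x$ for all $c\in E_0$. From now on we work in this realization.

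If $n_c(y)=0$, then $P_y$ is $c$-stable, so $m_c=n_c$ is affine. Let $E=\{c\in E_0:n_c(y)>0\}$ be the set of remaining colours. Then
$$F=\sum_{c\in E}\varepsilon_cm_c$$
is affine on $P_y$. We are done if $|E|\le1$, so suppose $|E|\ge2$. Every $c\in E$ is adjacent to $t$, since $n_c(x)\le0<n_c(y)$.

*Claim.* There is no $t$-edge $(z',z)$, with $z=y$ or $z\lessdot y$, such that $t\notin C(z')$ and $E\subset C(z')$.

Suppose there is one, and put $N=\{p\in P_{z'}:n_t(p)>0\}$. Since $t\notin C(z')$, the function $n_t$ is nonnegative and order-preserving on $P_{z'}$. So $N$ is an upper set of $P_{z'}$. It contains every element of $P_{z'}$ that has a descent in $E$.

Let $p\in N$ and $c\in E$. Suppose $tp$ lies on a $c$-edge. That edge lies in $P_z$, and its upper end is new, so the upper end has descents $c$ and $t$. Their polygon has at least six sides, so it contains a $t$-edge in $P_{z'}$. This is impossible. Hence $m_c(tp)=0$, and then $m_c(p)\le0$ by Lemma 4.1(2).

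If $p\in N$ had two descents $c,c'\in E$, then $cp$ would have descent $c'$. So $cp$ would lie in $N$, although $m_c(cp)>0$. Thus each $p\in N$ has at most one descent in $E$.

The slope of $F$ on $t$ equals $-F(p)/n_t(p)$ for every $p\in N$. It is nonzero, because some $p\in N$ has a descent in $E$. Therefore every $p\in N$ has exactly one descent in $E$.

Let $p\lessdot p'$ in $N$, and let $c\in E$ be the descent of $p'$. Since $m_c(p)\le0$, we have $p\ne cp'$. So $p$ has descent $c$, by (B2). Hence all elements of $N$ have the same descent in $E$ as $z'$. But every $c\in E\subset C(z')$ is a descent of some element of $N$. This contradicts $|E|\ge2$ and proves the Claim.

Applying the Claim to $(x,y)$ gives $t\in C(x)$, so $C(x)=C(y)$. The affine function $\sum_{c\in E}\varepsilon_cn_c-F$ vanishes on $P_x$, and hence on $P_y$. Evaluating it at $y$ gives
$$\sum_{c\in E}\varepsilon_c\,n_c(y)=0.\tag{5.1}$$

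Now let $z\lessdot y$ with $z\ne x$. Then $z=tz'$ with $z'\lessdot x$. By the subword property, $C(z')$ omits at most one colour of $C(x)$. So the Claim forces $t\in C(z')$, and $C(z)=C(z')$.

For $c\in E$, the function $n_c-m_c$ is affine on $P_z$ and vanishes on $P_{z'}$. So it vanishes on $P_z$, and $n_c(z)=m_c(z)\le0$. The same inequality holds for $z=x$.

Proposition 3.2 therefore applies to the realization. It says that exactly one term of (5.1) is not divisible by $d(x,y)$. This is impossible. ∎

**Proposition 5.2.** *The data $D$ and $D'$ have a common unfolding whose nodes are the colours.*

*Proof.* Take a realization of $P$, and an edge chain $y_0,\dots,y_n$ to the maximum, with colours $c_1,\dots,c_n$. The labels of this chain give reduced words for $w$ and $w'$.

For each colour $c$, let $k(c)$ be the last index $j$ such that $c_j$ is $c$ or a sibling of $c$. Then $c$ is closed at $y_{k(c)}$. By Proposition 5.1 and Lemma 4.4, we may assume that $n_c=m_c$ on $P_{y_{k(c)}}$ for every $c$.

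Let $\pi$ be either projection of the set of colours. If $c\in\Phi_j$, then $k(c)\ge j$, so $n_c=m_c$ on $P_{y_j}$.

Since $m_c$ vanishes on the edges of its siblings, (U1) and (U3) hold. By (4.1), $n_{s_j}=\sum_{c\in\Phi_j}n_c$ on $P_{y_j}$. Comparing values at $\lambda$ and slopes gives (U2). ∎

## 6. Geometry and proofs of the main results

We use the following standard facts [K, Chs. VII, VIII, XI]. For $x\in W\lambda$, let $\Omega_x$ be the Schubert cell and $X_x$ its closure. Let $e_s,f_s$ be the Chevalley generators.

- $X_x$ is a normal projective variety, paved by the affine cells $\Omega_z$ with $z\le x$. The bundle $L$ is ample on it.
- If $n_s(x)\le0$, the group $SL_2$ attached to $s$ acts on $(X_x,L)$. If $n_s(x)=0$, it preserves $\Omega_x$.
- If $n_s(x)>0$, then $(a,p)\mapsto\exp(ae_s)\dot s\,p$ is an isomorphism $\mathbb C\times\Omega_x\to\Omega_{sx}$.
- The adjoint torus $T=(\mathbb C^*)^S$ acts on $X_x$ through the characters $\alpha_t$ with $t\in\operatorname{supp}x$.
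- Chevalley's formula holds: $c_1(L)\cap[X_y]=\sum_{x\lessdot y}d(x,y)[X_x]$.

**Proposition 6.1.** *If $\tilde D$ unfolds $D$, then $(X_D,L_D)\cong(X_{\tilde D},L_{\tilde D})$.*

*Proof.* Let $X_j$ and $\tilde X_j$ be the Schubert varieties of $s_j\cdots s_1\lambda$ and $c_j\cdots c_1\mu$. Let $T$ act on $\tilde X_j$ by $\alpha_c\mapsto\alpha_{\pi(c)}$. For $t\in S$ put
$$u_t(a)=\exp(ae_t),\qquad \tilde u_t(a)=\prod_{\pi(c)=t}\exp(ae_c).$$
The factors commute by (U1).

We construct a ladder of isomorphisms $\varphi_j:X_j\to\tilde X_j$, each extending the previous one. Each will be $T$-equivariant, intertwine $u_t$ with $\tilde u_t$ for all $t$, and satisfy $\varphi_j^*\tilde L\cong L$. For $j=0$ both varieties are points.

Suppose $\varphi_{j-1}$ is given, and put $s=s_j$. The group $SL_2$ acts on $(X_j,L)$ through the node $s$. By (U1) and (U3), it acts on $(\tilde X_j,\tilde L)$ diagonally through the nodes of $\Phi_j$. Its upper triangular subgroup $H$ preserves $X_{j-1}$ and $\tilde X_{j-1}$.

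The map $\varphi_{j-1}$ is $H$-equivariant. For the unipotent part this is the induction hypothesis. For the diagonal part it follows from $T$-equivariance and the second equality in (U2). The two $H$-linearizations of $L|_{X_{j-1}}$ differ by a character. The first equality in (U2), read at the base point, shows that this character is trivial.

Put $Y=SL_2\times^HX_{j-1}$. We obtain $SL_2$-equivariant morphisms $\rho:Y\to X_j$ and $\tilde\rho:Y\to\tilde X_j$ with $\rho^*L\cong\tilde\rho^*\tilde L=:M$.

The morphism $\rho$ is birational by the facts above. To treat $\tilde\rho$, let $\tilde\Omega$ be the open cell of $\tilde X_{j-1}$. On an open subset $\mathbb C\times\tilde\Omega$ of $Y$, the map $\tilde\rho$ is
$$(a,p)\mapsto\exp(ae_{c_j})\,\dot c_j\,g(a)\,p,\qquad g(a)=\prod_{c\in\Phi_j\setminus\{c_j\}}\exp(ae_c)\,\dot c .$$
By (U3), $g(a)$ preserves $\tilde\Omega$. So $\tilde\rho$ is birational too.

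By normality and ampleness, both $X_j$ and $\tilde X_j$ are identified with $\operatorname{Proj}\bigoplus_kH^0(Y,M^k)$. This gives an $SL_2$-equivariant polarized isomorphism $\varphi_j$ extending $\varphi_{j-1}$.

The points $\exp(af_s)p$, with $a\in\mathbb C$ and $p\in X_{j-1}$, are dense in $X_j$. On both sides, $T$ normalizes the lower unipotent subgroup of $SL_2$ through the same character. For $t\ne s$, this subgroup commutes with $u_t$, respectively $\tilde u_t$. Hence the required equivariance of $\varphi_j$ follows from that of $\varphi_{j-1}$. ∎

**Proof of Theorem A.** Proposition 5.2 gives $2\Rightarrow3$, and Proposition 6.1 gives $3\Rightarrow1$.

For $1\Rightarrow2$ we argue as in [RS, RTX]. The Schubert classes form a basis of $H_*(X_D,\mathbb Z)$. On a projective variety with an action of a connected solvable linear algebraic group, every effective cycle is rationally equivalent to an effective invariant cycle [FMSS]. So the Schubert classes are exactly the indecomposable effective classes, and every isomorphism of varieties matches them. If the isomorphism also preserves the polarization, Chevalley's formula shows that it preserves covers and their weights. ∎

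**Proof of Theorem B.** Clearly $1\Rightarrow4$. The preceding paragraph gives $4\Rightarrow5$, by passing to dual bases.

For a normalized datum, $c_1(L)$ is the sum of the Schubert basis of $H^2$. This basis plays the role of the preferred generators in [FP]. So an isomorphism as in condition 5 preserves $c_1(L)$, and Chevalley's formula gives $5\Rightarrow2$. ∎

**Proof of Corollary C.** Use normalized data. If they are Cartan equivalent, then the restriction of $D$ to the support of $w$ unfolds both $D$ and $D'$. So the varieties are isomorphic.

Conversely, suppose the varieties are isomorphic, and colour the common weighted interval. Suppose that $p$ and $q$ are siblings, with $p$ occurring first in an edge chain to the maximum. Apply Lemma 4.5 at the first $q$-edge; its hypotheses hold by Proposition 5.1. It gives a chain as in Lemma 3.1, with a repeated label in $A$ or in $A'$. Lemma 3.1(2) then contradicts the hypothesis on the matrices.

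So both projections in Proposition 5.2 are injective, and $s_j\mapsto s'_j$ is a bijection of supports matching reduced words. By (U2), it matches the letters in $J$ with those in $J'$, and $A_{s_js_i}=A'_{s'_js'_i}$ for $i<j$.

Let $st\le w$ with $s\neq t$. If $s$ and $t$ are adjacent, then $(s,t)=(s_j,s_i)$ for some $i<j$. If they are not, then one of $(s,t)$ and $(t,s)$ has this form, so the corresponding entries of $A'$ vanish as well. The bijection is therefore a Cartan equivalence. ∎

**Example 6.2 (Chen's conjecture fails in type $C_7$).** Number the nodes of $C_7$ along the diagram so that $A_{67}=-2$, and let $s_i$ now denote the reflection of node $i$. Consider
$$\lambda=\omega_5,\quad w=s_6s_7s_6s_1s_2s_3s_4s_5,\qquad\text{and}\qquad\lambda'=\omega_4,\quad w'=s_6s_7s_6s_5s_1s_2s_3s_4 .$$
Both elements have full support. Map the nodes of $A_8$ to those of $C_7$ by $\pi(i)=i$ for $i\le7$ and $\pi(8)=6$. A direct check of (U1)–(U3) shows that the two data are unfolded, respectively, by
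$$(A_8,\ \omega_5,\ s_8s_7s_6s_1s_2s_3s_4s_5)\qquad\text{and}\qquad(A_8,\ \omega_4,\ s_8s_7s_6s_5s_1s_2s_3s_4).$$
The diagram automorphism $i\mapsto9-i$ exchanges these two data. So the two Schubert varieties are isomorphic.

A Cartan equivalence between them would be an automorphism of the path on seven nodes sending $5$ to $4$. No such automorphism exists.
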